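\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Optimal Correlation Bounds for Mexican Needlet Coefficients of Spherical Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the dependence between Mexican needlet coefficients of order $p$ for an isotropic random field on the sphere. For angular power spectra of order $l^{-\alpha}$ with a prescribed number of bounded differences, possibly zero, we find the largest possible correlation up to constant factors, for all $\alpha$ and $p$, all pairs of scales and all angular distances. This removes the logarithmic loss from the inequality of Lan and Marinucci whenever it can be removed, and settles the critical case $\alpha=4p+2$. With no assumption on the spectrum, we show that the coefficients are asymptotically uncorrelated at all distances in $(0,\pi)$ if and only if $\sum_l l^{4p+1}C_l=\infty$. As an application, we obtain necessary and sufficient conditions for the central limit theorem for Hermite polynomials of the coefficients.

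\begin{itemize}
\item \textbf{Keywords and Phrases:} Spherical Random Fields, Mexican Needlets, Correlation Inequalities, High Frequency Asymptotics, Central Limit Theorem

\item \textbf{AMS Classification:} Primary 60G60; Secondary 62M40, 42C40, 42C10, 60F05
\end{itemize}
\end{abstract}

\section{Introduction}

Wavelets on the sphere are a standard tool in the analysis of Cosmic Microwave Background data. Only one realization of the field is available there, so inference rests on the weak dependence of wavelet coefficients at small scales. For the needlets of \cite{npw}, whose frequency support is compact, this weak dependence was proved in \cite{bkmp}, and it was extended to oscillating power spectra in \cite{dmt}. The Mexican needlets of Geller and Mayeli \cite{gm} have Gaussian tails in real space, but they give some weight to every low multipole. Their correlations therefore depend on the balance between the order $p$ of the needlet and the decay of the angular power spectrum $C_l$.

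For $C_l$ of order $l^{-\alpha}$, this balance is measured by
\[
\gamma:=4p+2-\alpha .
\]
Let $\rho_{j_1j_2}(\theta)$ be the correlation between coefficients at scales $B^{-j_1},B^{-j_2}$ and angular distance $\theta$. Lan and Marinucci \cite{lm} proved that, if $\gamma>0$ and the spectrum has $M\geq\gamma$ controlled derivatives, then
\begin{equation}
|\rho_{j_1j_2}(\theta)|\lesssim\big(1+\bar{\jmath}^{\,-1}B^{\bar{\jmath}}\theta\big)^{-\gamma},\qquad \bar{\jmath}=(j_1+j_2)/2 .\label{LM}
\end{equation}
They also showed that correlation persists when $\gamma<0$, and they left out the case $\gamma=0$. Independently, Mayeli \cite{mayeli} obtained $|\rho_{jj}(\theta)|\lesssim B^{-\gamma j}\theta^{-2n}$ for smooth spectra, where $n$ is the least integer greater than $\gamma/2$. This has no logarithmic loss, but it is not sharp at small angles. To our knowledge these are still the best bounds available. Inequality (\ref{LM}) is the one used in \cite{dl}, and \cite{scod} quotes it with the logarithmic factors explicitly neglected.

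Our main result (Theorems \ref{upper} and \ref{lower}) is a single formula which gives the worst-case correlation, from above and from below, for every $\gamma\in\mathbb{R}$, every integer $M\geq0$, and all $j_1,j_2,\theta$. For $M>\gamma>0$ it yields
\begin{equation}
|\rho_{j_1j_2}(\theta)|\lesssim\big(B^{|j_1-j_2|/2}+B^{(j_1+j_2)/2}\theta\big)^{-\gamma}.\label{opt}
\end{equation}
Compared with (\ref{LM}), the logarithmic loss has gone, and there is decay in $|j_1-j_2|$ even at $\theta=0$. The requirement $M>\gamma$ is exact: for $M=\gamma$ one logarithm survives, and only near the antipode. Away from the antipode the exact requirement is $M>\gamma-1/2$. For $\gamma=0$ the coefficients are still asymptotically uncorrelated, but only at rate $1/j$.

We then turn from classes of spectra to individual ones. The relevant object is the distribution $K$ obtained by applying $(-\Delta)^{2p}$ to the covariance function of the field. We characterize asymptotic uncorrelation for a completely arbitrary spectrum. For $C_l$ of order $l^{-\alpha}$, with no smoothness, we show that (\ref{opt}) holds exactly when $K=O(\theta^{-\gamma})$ off the diagonal, and we identify all spectra for which the rate is faster.

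These results have consequences for inference. The central limit theorem of \cite{lm} for polynomial statistics requires $p>\alpha/4$ and a smooth spectrum. We show that smoothness is unnecessary and that the exact condition is $p\geq(\alpha-1)/4$. For integrated Hermite polynomials of even degree $q$ and an arbitrary spectrum, the exact condition is $K\notin L^q$.

The paper is organized as follows. Section 2 contains the setting and the facts on Legendre polynomials that we need. Upper bounds are proved in Section 3 and matching lower bounds in Section 4. Section 5 deals with individual spectra, and Section 6 with statistical applications.

\section{Isotropic Random Fields and Mexican Needlets}

\subsection{Spherical Random Fields}

Let $T=\sum_{l,m}a_{lm}Y_{lm}$ be a real, centred, isotropic and mean square continuous field on $S^2$. Its angular power spectrum $C_l=\mathbb{E}|a_{lm}|^2$ satisfies $\sum_l(2l+1)C_l<\infty$. We always suppose that $C_l>0$ for some $l\geq1$. Gaussianity is needed only in Section 6. We write $d$ for the geodesic distance, $\sigma$ for the uniform probability measure, $\lambda_l=l(l+1)$, and $\delta b_l=b_{l+1}-b_l$.

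\begin{condition}
\label{cond} For given $\alpha>2$, $c_0>1$, $\nu\in(0,1]$ and an integer $M\geq0$, we have $C_l=l^{-\alpha}g_l$ for $l\geq1$, where
\[
c_0^{-1}\leq g_l\leq c_0,\qquad|\delta^rg_l|\leq c_0\,l^{-\nu r}\quad(1\leq r\leq M).
\]
\end{condition}

By the mean value theorem, the choice $\nu=1$ covers the spectra of \cite{bkmp,lm,mayeli}, and $\nu<1$ covers the oscillating spectra of \cite{dmt}. For $M=0$ only the size of $C_l$ is restricted.

We write $a\lesssim b$ if $a\leq cb$, and $a\approx b$ if also $b\lesssim a$. The constant $c$ may depend on fixed parameters such as $p,B,\alpha,c_0,\nu,M$, but never on scales, multipoles or angles.

\subsection{Mexican Needlets}

Fix $B>1$ and a real number $p>0$. For integers $j\geq0$ put $s_j=B^{-2j}$ and
\[
\beta_j(x)=\sum_{l\geq1}(s_j\lambda_l)^pe^{-s_j\lambda_l}\sum_{m=-l}^la_{lm}Y_{lm}(x).
\]
The Mexican needlet coefficients $\beta_{jk;p}$ of \cite{gm,lm} are positive multiples of the values $\beta_j(\xi_{jk})$ at grid points. These multiples do not affect correlations. Set
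\[
D_l=\lambda_l^{2p}C_l,\qquad K_s(\theta)=\sum_{l\geq1}(2l+1)D_le^{-s\lambda_l}P_l(\cos\theta),\qquad v_j=K_{2s_j}(0).
\]
By the addition theorem, for $d(x,y)=\theta$,
\begin{equation}
\rho_{j_1j_2}(\theta):=\mathrm{Corr}\big(\beta_{j_1}(x),\beta_{j_2}(y)\big)=\frac{K_{s_{j_1}+s_{j_2}}(\theta)}{\sqrt{v_{j_1}v_{j_2}}}.\label{corr}
\end{equation}
Under Condition \ref{cond}, $D_l\approx l^{\gamma-2}$.

\subsection{Legendre Polynomials}

We use the integrals of Laplace and Stieltjes \cite[\S4.8]{szego}:
\begin{equation}
P_l(\cos\theta)=\frac1\pi\int_0^\pi(\cos\theta+i\sin\theta\cos\varphi)^l\,d\varphi,\label{laplace}
\end{equation}
and, for $0<\theta<\pi$,
\begin{equation}
P_l(\cos\theta)=\mathrm{Im}\big\{e^{i(l+1)\theta}A_\theta(l)\big\},\quad A_\theta(u)=\frac2\pi\int_0^1\frac{z^u\,dz}{\sqrt{(1-z)(1-ze^{2i\theta})}}.\label{stieltjes}
\end{equation}
Since $|1-ze^{2i\theta}|^2=(1-z)^2+4z\sin^2\theta\geq\sin^2\theta$, the substitution $z=e^{-y}$ gives, for $u\geq1$ and each $r\geq0$,
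\begin{equation}
|A_\theta^{(r)}(u)|\leq(\sin\theta)^{-1/2}\int_0^\infty e^{-uy}y^r(1+y^{-1/2})\,dy\lesssim u^{-r}(u\sin\theta)^{-1/2}.\label{symbol}
\end{equation}

Part (b) of the next lemma is a localization estimate of the kind found in \cite{npw,wsw}. We need a version which is sharp in the number of differences and uniform up to both poles.

\begin{lemma}
\label{leg} Let $l,N\geq1$ be integers. The following hold uniformly for $\theta\in[0,\pi]$.

(a) For each $r\geq0$, $\ |\delta^rP_l(\cos\theta)|\lesssim(\theta+1/l)^r(1+l\sin\theta)^{-1/2}$.

(b) If $(b_l)_{l\in\mathbb{Z}}$ vanishes outside $[N/2,2N]$ and $|\delta^rb_l|\leq N^{-\nu r}$ for $0\leq r\leq M$, then
\[
\Big|\sum_lb_lP_l(\cos\theta)\Big|\lesssim N(1+N^\nu\theta)^{-M}(1+N\sin\theta)^{-1/2}.
\]

(c) $\sum_{l=N}^{2N}P_l(\cos\theta)^2\gtrsim N(1+N\sin\theta)^{-1}$.
\end{lemma}

\begin{proof}
(a) The number $w=\cos\theta+i\sin\theta\cos\varphi$ satisfies $|w|\leq1$ and $|w-1|\leq\theta$. Hence (\ref{laplace}) gives $|\delta^rP_l(\cos\theta)|\leq\theta^r$, which suffices if $l\sin\theta\leq1$. Otherwise use (\ref{stieltjes}), (\ref{symbol}), the bound $|\delta^ke^{il\theta}|\leq\theta^k$ and the Leibniz rule for differences.

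(b) If $N^\nu\theta\leq4\pi(M+1)$, apply (a) with $r=0$ to each term. Suppose then that $N^\nu\theta>4\pi(M+1)$, so that $N>4(M+1)$. For any finitely supported sequence $(c_l)$, summation by parts gives
\begin{equation}
(1-w)^M\sum_lc_lw^l=\sum_l(\delta^Mc_l)w^{l+M}.\label{parts}
\end{equation}
If $N\sin\theta\geq1$, take $w=e^{i\theta}$ and $c_l=b_lA_\theta(l)$. By (\ref{symbol}), $|\delta^Mc_l|\lesssim N^{-\nu M}(N\sin\theta)^{-1/2}$. There are $O(N)$ nonzero terms and $|1-w|\geq2\theta/\pi$, so the claim follows from (\ref{stieltjes}).

If $N\sin\theta<1$, then $\theta>\pi/2$, because $N\theta>4\pi$. Take $c_l=b_l$ and $w$ as in (a). Now $|1-w|\geq1-\cos\theta\geq1$, so (\ref{laplace}) and (\ref{parts}) give the required bound $O(N^{1-\nu M})$.

(c) By symmetry assume $\theta\leq\pi/2$. For $l\sin\theta\geq1$ we have \cite[Theorem 8.21.13]{szego}
\[
P_l(\cos\theta)=\Big(\frac{2}{\pi l\sin\theta}\Big)^{1/2}\Big\{\cos\big((l+\tfrac12)\theta-\tfrac\pi4\big)+O\Big(\frac1{l\sin\theta}\Big)\Big\}.
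\]
The squared cosines, summed over $N\leq l\leq2N$, give at least $N/2-1/(2\sin\theta)$. This proves the claim for $N\sin\theta\geq L$, where $L$ is a large absolute constant.

If the claim failed for $N\sin\theta\leq L$, there would be a sequence of pairs $(N,\theta)$ with $N\theta\to z<\infty$ and $N^{-1}\sum_{l=N}^{2N}P_l(\cos\theta)^2\to0$. Along it $N$ cannot stay bounded, since consecutive Legendre polynomials have no common zero. Along a subsequence with $N\to\infty$, the Mehler--Heine formula \cite[Theorem 8.1.1]{szego} shows that the limit is $\int_1^2J_0(zy)^2dy>0$. This is a contradiction.
\end{proof}

\section{Correlation of Mexican needlet coefficients, I: upper bounds}

Define
\[
\phi_\theta(u)=\frac{u^\gamma}{(1+u^\nu\theta)^M(1+u\sin\theta)^{1/2}},\qquad\Phi_j(\theta)=\int_1^{2B^j}\phi_\theta(u)\frac{du}u,
\]
and
\[
\mathcal{R}_{j_1j_2}(\theta)=\frac{\Phi_{j_1\wedge j_2}(\theta)}{\sqrt{\Phi_{j_1}(0)\Phi_{j_2}(0)}} .
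\]
Since $\phi_\theta(u')\approx\phi_\theta(u)$ for $u\leq u'\leq2u$, we have
\begin{equation}
\Phi_j(\theta)\approx\sum_{N\leq B^j}\phi_\theta(N).\label{dyadic}
\end{equation}
In this section and the next, $N$ runs over $1,2,4,8,\dots$

\begin{theorem}
\label{upper} Under Condition \ref{cond}, for all $j,j_1,j_2\geq0$ and $\theta\in[0,\pi]$, we have $v_j\approx\Phi_j(0)$ and
\[
|\rho_{j_1j_2}(\theta)|\lesssim\mathcal{R}_{j_1j_2}(\theta).
\]
\end{theorem}

\begin{proof}
Let $j=j_1\wedge j_2$ and $s=s_{j_1}+s_{j_2}$, so that $B^{-2j}\leq s\leq2B^{-2j}$. Choose a smooth function $\eta$ supported in $[1/2,2]$ with $\sum_N\eta(u/N)=1$ for $u\geq1$. Then
\[
K_s(\theta)=\sum_N\sum_lF_N(l)\,g_l\,P_l(\cos\theta),
\]
where
\[
F_N(u)=\eta(u/N)(2u+1)u^{-\alpha}\big(u(u+1)\big)^{2p}e^{-su(u+1)} .
\]
On the support of $F_N$ we have $u(u+1)\geq N^2/4$. Differentiating the exponential $r$ times produces a factor at most $N^{-r}$ times a polynomial in $sN^2$. Hence
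\[
|F_N^{(r)}(u)|\lesssim N^{\gamma-1-r}e^{-sN^2/8}.
\]
Condition \ref{cond} and the Leibniz rule give
\[
|\delta^r(F_N(l)g_l)|\lesssim N^{\gamma-1-\nu r}e^{-sN^2/8},\qquad0\leq r\leq M.
\]
(For $N\leq4M$ this follows at once from the case $r=0$.) By Lemma \ref{leg}(b),
\[
|K_s(\theta)|\lesssim\sum_N\phi_\theta(N)e^{-sN^2/8}.
\]
The terms with $N\leq B^j$ contribute $O(\Phi_j(\theta))$ by (\ref{dyadic}). For $N>B^j$ we have $\phi_\theta(N)\leq(N/B^j)^\gamma\phi_\theta(B^j)$, so these terms contribute $O(\phi_\theta(B^j))$, which is also $O(\Phi_j(\theta))$. Thus $|K_s(\theta)|\lesssim\Phi_j(\theta)$.

In particular $v_j\lesssim\Phi_j(0)$. Conversely, $v_j\gtrsim\sum_{l\leq2B^j}l^{\gamma-1}\approx\Phi_j(0)$. The theorem follows from (\ref{corr}).
\end{proof}

To make the bound explicit, let $\Lambda_a(x)$ denote $x^a$, $\log(2+x)$ or $1$, according as $a>0$, $a=0$ or $a<0$. Write $\mathcal{E}_{j_1j_2}(\theta)$ for the right-hand side of (\ref{opt}).

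\begin{corollary}
\label{explicit} Let $\nu=1$ and $t=B^{-(j_1\wedge j_2)}$.

(a) If $M>\gamma>0$, then $\mathcal{R}_{j_1j_2}\approx\mathcal{E}_{j_1j_2}$ on $[0,\pi]$. Thus (\ref{opt}) holds under Condition \ref{cond}.

(b) If $M=\gamma>0$, then
\[
\mathcal{R}_{j_1j_2}(\theta)\approx\mathcal{E}_{j_1j_2}(\theta)\log\Big(2+\frac1{t+\pi-\theta}\Big).
\]

(c) If $\gamma>0$, then for every $M$ and every fixed $\varepsilon>0$,
\begin{align*}
\mathcal{R}_{j_1j_2}(\theta)&\approx\mathcal{E}_{j_1j_2}(\theta)\,\Lambda_{\gamma-M-1/2}(1+\theta/t)\qquad(\theta\leq\pi-\varepsilon),\\
\mathcal{R}_{j_1j_2}(\pi)&\approx\mathcal{E}_{j_1j_2}(\pi)\,\Lambda_{\gamma-M}(1/t).
\end{align*}

(d) If $\gamma=0$ and $M\geq1$, then
\[
\mathcal{R}_{j_1j_2}(\theta)\approx\frac{\log\big(2+(t+\theta)^{-1}\big)}{\sqrt{(1+j_1)(1+j_2)}} .
\]

(e) If $\gamma<0$, then $\mathcal{R}_{j_1j_2}\approx1$.
\end{corollary}

\begin{proof}
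We have $\Phi_j(0)\approx\Lambda_\gamma(B^j)$. Now let $j=j_1\wedge j_2$. For $\theta\leq\pi-\varepsilon$ we have $\phi_\theta(u)\approx u^\gamma(1+u\theta)^{-M-1/2}$. Splitting the integral at $u=1/\theta$ gives
\[
\Phi_j(\theta)\approx
\begin{cases}
(t+\theta)^{-\gamma}\Lambda_{\gamma-M-1/2}(1+\theta/t),&\gamma>0,\\
\Lambda_\gamma\big((t+\theta)^{-1}\big),&\gamma\leq0.
\end{cases}
\]
For $\theta\geq\pi/2$ we have $\phi_\theta(u)\approx u^{\gamma-M}(1+u(\pi-\theta))^{-1/2}$. Hence $\Phi_j(\theta)\approx1$ if $M>\gamma$, and $\Phi_j(\theta)\approx\Lambda_0((t+\pi-\theta)^{-1})$ if $M=\gamma$. In all cases $\Phi_j(\pi)\approx\Lambda_{\gamma-M}(1/t)$. Finally, note that $B^{-\gamma(j_1+j_2)/2}(t+\theta)^{-\gamma}=\mathcal{E}_{j_1j_2}(\theta)$.
\end{proof}

\begin{remark}
Mayeli \cite{mayeli} allows filters $x^pf_0(x)$, with $f_0$ any nonzero Schwartz function in place of $e^{-x}$. For $\gamma>0$ and large $j_1,j_2$, Theorem \ref{upper} covers these as well. In the proof, $e^{-sN^2/8}$ is replaced by $(1+sN^2)^{-k}$ with $k$ large. The lower bound for $v_j$ comes from the multipoles for which $s_j\lambda_l$ lies in a fixed compact interval on which $f_0\neq0$.
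\end{remark}

\section{Correlation of Mexican needlet coefficients, II: lower bounds}

We now show that Theorem \ref{upper} cannot be improved for any value of the parameters, at any angle, or for any pair of scales. The idea is to perturb the spectrum in phase with $P_l(\cos\theta)$, by as much as Condition \ref{cond} permits.

\begin{theorem}
\label{lower} Fix the parameters in Condition \ref{cond}. For every $\theta\in[0,\pi]$ there are two spectra $C^\pm$ satisfying that condition, whose correlations obey
\[
\max_\pm|\rho^\pm_{j_1j_2}(\theta)|\gtrsim\mathcal{R}_{j_1j_2}(\theta)\qquad\text{for all }j_1,j_2\geq0,
\]
with a constant independent of $\theta$. Consequently, taking the supremum over all spectra satisfying Condition \ref{cond},
\[
\sup|\rho_{j_1j_2}(\theta)|\approx\mathcal{R}_{j_1j_2}(\theta).
\]
\end{theorem}

\begin{proof}
Put
\[
m(u)=(1+u^\nu\theta)^{-M}(1+u\sin\theta)^{1/2},\qquad h_l=m(l)P_l(\cos\theta).
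\]
We have $|m^{(r)}(u)|\lesssim u^{-r}m(u)$ uniformly in $\theta$. By Lemma \ref{leg}(a) and the Leibniz rule, for $0\leq r\leq M$,
\[
|\delta^rh_l|\lesssim(1+l^\nu\theta)^{-M}(\theta+1/l)^r\leq l^{-\nu r}.
\]
The last step uses $\theta+1/l\leq l^{-\nu}(1+l^\nu\theta)$. Hence $C_l^\pm=l^{-\alpha}(1\pm\varepsilon h_l)$ satisfy Condition \ref{cond} for some $\varepsilon>0$ independent of $\theta$.

Let $j=j_1\wedge j_2$ and $s=s_{j_1}+s_{j_2}$. Then
\[
K_s^+(\theta)-K_s^-(\theta)=2\varepsilon\sum_{l\geq1}(2l+1)\lambda_l^{2p}l^{-\alpha}e^{-s\lambda_l}m(l)P_l(\cos\theta)^2 .
\]
All terms are nonnegative, and $e^{-s\lambda_l}\gtrsim1$ for $l\leq2B^j$. Each $l$ lies in at most two of the intervals $[N,2N]$. By Lemma \ref{leg}(c) and (\ref{dyadic}),
\[
K_s^+(\theta)-K_s^-(\theta)\gtrsim\sum_{N\leq B^j}N^{\gamma-1}m(N)\frac N{1+N\sin\theta}=\sum_{N\leq B^j}\phi_\theta(N)\approx\Phi_j(\theta).
\]
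So at least one of $|K_s^\pm(\theta)|$ is $\gtrsim\Phi_j(\theta)$. Since $v_i^\pm\approx\Phi_i(0)$ for all $i$, the proof is complete.
\end{proof}

\begin{remark}
Let $\nu=1$ and $\gamma>0$. By Corollary \ref{explicit}(c), inequality (\ref{opt}) holds throughout the class if and only if $M>\gamma$. It holds throughout the class for $\theta\leq\pi-\varepsilon$ if and only if $M>\gamma-1/2$.

For $M=\gamma$, which is allowed in \cite{lm}, there is a simple explicit counterexample to (\ref{opt}). Take $C_l=l^{-\alpha}(2+l^{-M}\cos\pi l)$. The first summand contributes $O(1)$ to $K_{2s_j}(\pi)$, by Corollary \ref{explicit}(a). The second contributes a quantity of order $\sum_{l\leq B^j}l^{-1}$. Hence $\rho_{jj}(\pi)\approx jB^{-\gamma j}$ for large $j$.
\end{remark}

\section{Correlation of Mexican needlet coefficients, III: necessary and sufficient conditions}

Our first criterion requires neither smoothness nor a rate of decay. It shows that uncorrelation in the real domain and in the frequency domain are the same property.

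\begin{theorem}
\label{iff} For an arbitrary angular power spectrum, the following are equivalent:

(i) $\sum_ll^{4p+1}C_l=\infty$;

(ii) $\rho_{jj}(\theta)\to0$ as $j\to\infty$, for every $\theta\in(0,\pi)$;

(iii) $\rho_{j_1j_2}(0)\to0$ as $j_2\to\infty$, for some (equivalently, every) fixed $j_1$.

\noindent If they hold, then $\rho_{j_1j_2}\to0$ uniformly on compact subsets of $(0,\pi)$ as $j_1\vee j_2\to\infty$. If they fail, then, uniformly on $[0,\pi]$ as $j_1\wedge j_2\to\infty$,
\begin{equation}
\rho_{j_1j_2}(\theta)\to\frac{\sum_l(2l+1)D_lP_l(\cos\theta)}{\sum_l(2l+1)D_l}.\label{limit}
\end{equation}
\end{theorem}

\begin{proof}
The sequence $v_j$ increases to $v_\infty=\sum_l(2l+1)D_l$, and (i) says that $v_\infty=\infty$. For fixed $j_1$, the numerator $K_{s_{j_1}+s_{j_2}}(0)$ tends to $K_{s_{j_1}}(0)\in(0,\infty)$. So (i) and (iii) are equivalent.

Split the numerator of (\ref{corr}) at $l=L$ and apply the Cauchy--Schwarz inequality to the tail. This gives
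\[
|\rho_{j_1j_2}(\theta)|\leq\frac{\sum_{l\leq L}(2l+1)D_l}{\sqrt{v_0\,v_{j_1\vee j_2}}}+\sup_{l>L}|P_l(\cos\theta)|.
\]
The last term is $O((L\sin\theta)^{-1/2})$ by Lemma \ref{leg}(a). Under (i), letting $j_1\vee j_2\to\infty$ and then $L\to\infty$ gives the stated uniform convergence, and hence (ii).

If $v_\infty<\infty$, then (\ref{limit}) follows by dominated convergence. The limit is continuous and equals $1$ at $\theta=0$, so (ii) fails.
\end{proof}

The antipode has to be excluded from (ii), since $\rho_{jj}(\pi)=1$ whenever $C_l=0$ for all odd $l$. Under Condition \ref{cond} with $M\geq1$ and $\gamma\geq0$ it can be included, because then $\Phi_j(\pi)=o(\Phi_j(0))$. Thus, for the spectra of \cite{lm}, asymptotic uncorrelation holds exactly when $\alpha\leq4p+2$.

We next characterize the spectra for which the optimal rate holds. Fix $o\in S^2$ and consider the distribution
\[
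K=\sum_{l\geq1}(2l+1)D_lP_l(\langle o,\cdot\rangle)=4\pi(-\Delta)^{2p}\,\mathbb{E}[T(o)T(\cdot)].
\]
Functions are identified with distributions by means of $\sigma$. Let $p_s(x,y)$ be the heat kernel with respect to $\sigma$. Then $K_s(d(o,x))=\langle K,p_s(x,\cdot)\rangle$, and these functions of $x$ converge to $K$ in the sense of distributions as $s\to0$. We use the classical estimate \cite{cly}: for each $k\geq0$ there is $c>0$ such that
\begin{equation}
|\nabla_y^kp_s(x,y)|\lesssim s^{-1-k/2}e^{-c\,d(x,y)^2/s},\qquad0<s\leq2.\label{heat}
\end{equation}

\begin{theorem}
\label{real} Assume only that $C_l\approx l^{-\alpha}$, with $\gamma>0$.

(a) Inequality (\ref{opt}) holds for all $j_1,j_2,\theta$ if and only if, on $S^2\setminus\{o\}$, the distribution $K$ is a function with $|K(y)|\lesssim d(o,y)^{-\gamma}$ almost everywhere.

(b) Suppose that $D_l=Q(\lambda_l)$ for a polynomial $Q$ with $Q(0)=0$, which forces $\gamma\in\{4,6,8,\dots\}$. Then, for some $c>0$,
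\[
|\rho_{j_1j_2}(\theta)|\lesssim B^{-\gamma|j_1-j_2|/2}\exp\big(-cB^{2(j_1\wedge j_2)}\theta^2\big).
\]
For every other spectrum there are $\theta_0,c>0$ such that, for all large $j_1,j_2$,
\[
\sup_{\theta\geq\theta_0}|\rho_{j_1j_2}(\theta)|\geq cB^{-\gamma(j_1+j_2)/2}.
\]
\end{theorem}

\begin{proof}
(a) Since $v_j\approx B^{\gamma j}$, inequality (\ref{opt}) says that $|K_s(\theta)|\lesssim(\sqrt s+\theta)^{-\gamma}$ for $s=s_{j_1}+s_{j_2}$. If this holds, letting $s\to0$ gives $|\langle K,\psi\rangle|\lesssim\int|\psi|\,d(o,\cdot)^{-\gamma}d\sigma$ for all test functions $\psi$ supported away from $o$. This is the asserted bound on $K$.

Conversely, assume the bound on $K$. For $\theta\leq\sqrt s$ we have $|K_s(\theta)|\leq K_s(0)\lesssim s^{-\gamma/2}$. Let then $\theta=d(o,x)>\sqrt s$. Choose a smooth function $0\leq\chi\leq1$ which equals $1$ where $d(o,\cdot)\leq\theta/4$, vanishes where $d(o,\cdot)\geq\theta/2$, and satisfies $|\nabla^k\chi|\lesssim\theta^{-k}$. The heat kernel is a probability density, so
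\[
|\langle K,(1-\chi)p_s(x,\cdot)\rangle|\lesssim\theta^{-\gamma}.
\]
Put $\psi=\chi\,p_s(x,\cdot)$. On its support $d(x,\cdot)\geq\theta/2$, so (\ref{heat}) gives $|\Delta^k\psi|\lesssim\theta^{-2-2k}$. The support has measure $O(\theta^2)$, hence $\|\Delta^k\psi\|_1\lesssim\theta^{-2k}$ for every $k\geq0$. Integration by parts yields $|\int\psi P_l(\langle o,\cdot\rangle)d\sigma|\lesssim(1+l\theta)^{-2k}$. Taking $2k>\gamma$, we obtain
\[
|\langle K,\psi\rangle|\lesssim\sum_{l\geq1}l^{\gamma-1}(1+l\theta)^{-2k}\lesssim\theta^{-\gamma}.
\]
This proves (a).

(b) If $D_l=Q(\lambda_l)$, then $\gamma=2+2\deg Q$ and $K_s(d(o,\cdot))=Q(-\Delta)p_s(o,\cdot)$. The first claim follows from (\ref{heat}).

Suppose next that $K$ is supported at $o$. Then $(1-\langle o,\cdot\rangle)^nK=0$ for some $n$. Expanding $P_l$ at $1$, we get for all $l\geq0$
\[
D_l=\langle K,P_l(\langle o,\cdot\rangle)\rangle=\sum_{k<n}\frac{P_l^{(k)}(1)}{k!}\,\big\langle K,(\langle o,\cdot\rangle-1)^k\big\rangle .
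\]
Since $P_l^{(k)}(1)=(2^kk!)^{-1}\prod_{i=0}^{k-1}(\lambda_l-\lambda_i)$, this is a polynomial in $\lambda_l$. It vanishes at $0$ because $D_0=0$.

For every other spectrum, therefore, there is a test function $\psi$, supported in some set $\{d(o,\cdot)\geq\theta_0\}$ with $\theta_0>0$, such that $\langle K,\psi\rangle\neq0$. Since $\int K_s(d(o,\cdot))\psi\,d\sigma\to\langle K,\psi\rangle$, the quantity $\sup_{\theta\geq\theta_0}|K_s(\theta)|$ stays away from zero as $s\to0$. Now apply (\ref{corr}).
\end{proof}

\section{Statistical Applications}

From now on $T$ is Gaussian. Let $X_j=\beta_j/(\mathbb{E}\beta_j^2)^{1/2}$, and let $H_q$ be the $q$-th Hermite polynomial. Take points $\xi_{jk}$, $k=1,\dots,N_j$, with $N_j\approx B^{2j}$ and mutual distances $\gtrsim B^{-j}$. As in \cite{bkmp,lm}, consider
\[
S_{j,q}=\sum_{k=1}^{N_j}H_q(X_j(\xi_{jk})),\qquad h_j=N_j^{-1/2}\,W\,(S_{j,1},\dots,S_{j,Q})',
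\]
where $W$ is a fixed $U\times Q$ matrix of rank $U$. Let $\Omega_j$ be the covariance matrix of $h_j$. We call a sequence of centred variables asymptotically normal if, after division by the standard deviation, it converges in law to $N(0,1)$.

We rely on two known results; see \cite[Theorems 5.2.7 and 6.2.3]{np}. The first is the fourth moment theorem of Nualart and Peccati. It says that multiple Wiener integrals $I_q(f_j)$, $q\geq2$, are asymptotically normal if and only if $\|f_j\otimes_rf_j\|=o(\|f_j\|^2)$ for $1\leq r<q$. The second, due to Peccati and Tudor, says that asymptotically normal multiple integrals of distinct orders, once standardized, converge jointly to independent standard normal variables.

For a function $F$ of $\theta$ write $F=\sum_l(2l+1)\widehat F(l)P_l(\cos\theta)$. By Adams' formula \cite{adams},
\[
P_mP_l=\sum_{n=|m-l|}^{m+l}\pi_{ml}(n)P_n,\qquad\pi_{ml}(n)\geq0,\qquad\sum_n\pi_{ml}(n)=1 .
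\]
Consequently
\begin{equation}
\widehat{FG}(l)=\sum_m(2m+1)\widehat F(m)\sum_n\pi_{ml}(n)\widehat G(n).\label{product}
\end{equation}
In particular, products preserve nonnegativity of the coefficients.

The threshold in the next theorem is the analogue of the classical one for stationary sequences \cite{bm,dm}. For a rough spectrum inequality (\ref{opt}) may fail, so we compare covariance matrices in the positive semidefinite order instead of entry by entry.

\begin{theorem}
\label{clt} Assume only that $C_l\approx l^{-\alpha}$.

(a) For $q\geq2$, the sequence $S_{j,q}$ is asymptotically normal if and only if $q\gamma\geq2$.

(b) Suppose that $q\gamma\geq2$ for each $q\geq2$ such that the $q$-th column of $W$ is nonzero. Then $\Omega_j$ is invertible and $\Omega_j^{-1/2}h_j\to_dN(0,I_U)$.

\noindent In particular, the conclusion of (b) holds for all $Q$ and $W$ if and only if $p\geq(\alpha-1)/4$.
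\end{theorem}

\begin{proof}
Write $\rho=\rho_{jj}$ and $\kappa=1/v_j$. Let $R_r$ be the matrix with entries $\rho(d(\xi_{jk},\xi_{jk'}))^r$, and let $G_l$ be the matrix with entries $P_l(\langle\xi_{jk},\xi_{jk'}\rangle)$. Each $G_l$ is positive semidefinite, and
\begin{equation}
R_r=\sum_l(2l+1)\widehat{\rho^r}(l)\,G_l,\qquad\widehat{\rho^r}(l)\geq0.\label{expand}
\end{equation}
Put $V=\mathbf{1}'R_q\mathbf{1}$, which equals $\mathrm{tr}(R_rR_{q-r})$ for $1\leq r<q$. Then $\mathrm{Var}\,S_{j,q}=q!\,V$. The squared norm of the $r$-th contraction of the kernel of $S_{j,q}$ is $\mathrm{tr}((R_rR_{q-r})^2)$. So $S_{j,q}$ is asymptotically normal if and only if
\begin{equation}
\mathrm{tr}\big((R_rR_{q-r})^2\big)=o(V^2),\qquad1\leq r<q.\label{crit}
\end{equation}

\emph{Lower estimates.} We claim that, for fixed $r\geq1$ and $L\geq1$,
\begin{equation}
\widehat{\rho^r}(l)\gtrsim\kappa^rl^{r\gamma-2},\qquad1\leq l\leq LB^j.\label{coef}
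\end{equation}
This is clear for $r=1$. For the inductive step, apply (\ref{product}) with $F=\rho$ and $G=\rho^r$, keeping only $2l\leq m\leq3l$. Then $l\leq n\leq4l$, and the induction hypothesis with $4L$ in place of $L$ gives
\[
\widehat{\rho^{r+1}}(l)\gtrsim l^2\cdot\kappa l^{\gamma-2}\cdot\kappa^rl^{r\gamma-2},
\]
as claimed. Keeping only $l=0$ in (\ref{expand}) and using Parseval's identity, we get for $q\geq2$
\begin{equation}
V\geq N_j^2\,\widehat{\rho^q}(0)=N_j^2\sum_l(2l+1)\widehat\rho(l)\widehat{\rho^{q-1}}(l)\gtrsim N_j^2\kappa^q\sum_{l\leq B^j}l^{q\gamma-3}.\label{varlow}
\end{equation}
For $\gamma>0$ this reads $V\gtrsim B^{2j}\Lambda_{2-q\gamma}(B^j)$.

\emph{Upper estimates.} Let $\rho^0$ and $R_r^0$ correspond to the spectrum $l^{-\alpha}$, which satisfies Condition \ref{cond} with $\nu=1$ and any $M$. We have $\widehat\rho(l)\lesssim\widehat{\rho^0}(l)$. By (\ref{product}) and (\ref{expand}), there is a constant $c$ such that $0\preceq R_r\preceq c^rR_r^0$.

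For any $a>0$ with $a\geq\gamma$, use Theorem \ref{upper} with $M>a$, together with $u^\gamma\leq u^a$. This gives $|\rho^0(\theta)|\lesssim\kappa(B^{-j}+\theta)^{-a}$. By the separation of the points, at most $O(n)$ of them satisfy $n-1\leq B^jd(\xi_{jk},\xi_{jk'})<n$ for given $k$. Bounding the operator norm by the largest absolute row sum, we obtain
\begin{equation}
\|R_r\|\lesssim\|R_r^0\|\lesssim(\kappa B^{ja})^r\,\Lambda_{2-ra}(B^j).\label{norm}
\end{equation}

\emph{The case $q\gamma\geq2$.} The matrix $Z=R_r^{1/2}R_{q-r}R_r^{1/2}$ is positive semidefinite, so
\[
\mathrm{tr}\big((R_rR_{q-r})^2\big)=\mathrm{tr}\,Z^2\leq\|Z\|\,\mathrm{tr}\,Z\leq\|R_r\|\,\|R_{q-r}\|\,V .
\]
By (\ref{varlow}) and (\ref{norm}) with $a=\gamma$,
\[
\frac{\mathrm{tr}((R_rR_{q-r})^2)}{V^2}\lesssim\frac{\Lambda_{2-r\gamma}(B^j)\,\Lambda_{2-(q-r)\gamma}(B^j)}{B^{2j}\,\Lambda_{2-q\gamma}(B^j)}.
\]
If $r\gamma<2$ and $(q-r)\gamma<2$, the right-hand side is $B^{j(2-q\gamma)}$ for $q\gamma>2$, and $O(1/j)$ for $q\gamma=2$. Otherwise its numerator is $O(j^2+jB^{j(2-\gamma)})=o(B^{2j})$. Hence (\ref{crit}) holds.

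\emph{The case $q\gamma<2$.} Choose $a$ with $\max(\gamma,0)<a<2/q$. By (\ref{norm}),
\[
V\leq N_j\|R_q\|\lesssim\kappa^qN_j^2 .
\]
By (\ref{expand}) and (\ref{coef}), $R_1\succeq c\kappa G_1$ and $R_{q-1}\succeq c\kappa^{q-1}G_1$ for some $c>0$. On positive semidefinite matrices, $\mathrm{tr}((AA')^2)=\mathrm{tr}((A^{1/2}A'A^{1/2})^2)$ is increasing in $A'$, and by symmetry also in $A$. The matrix $G_1$ has rank at most $3$ and trace $N_j$. Therefore
\[
\mathrm{tr}\big((R_1R_{q-1})^2\big)\gtrsim\kappa^{2q}\,\mathrm{tr}\,G_1^4\geq\kappa^{2q}N_j^4/27\gtrsim V^2 .
\]
So (\ref{crit}) fails along every subsequence, and (a) is proved.

\emph{Proof of (b).} The variables $S_{j,q}$ are mutually uncorrelated, and for $q\geq2$ their variances are positive by (\ref{varlow}). The variable $S_{j,1}$ is Gaussian. If its variance vanished, every spherical harmonic of positive degree would sum to zero over the points $\xi_{jk}$. Their empirical measure would then equal $\sigma$, which is impossible. Thus $\Omega_j$ is invertible.

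Let $Y_j$ be the vector of the standardized $S_{j,q}$ corresponding to the nonzero columns of $W$. By (a) and the Peccati--Tudor theorem, $Y_j$ converges to a standard normal vector. Moreover $\Omega_j^{-1/2}h_j=O_jY_j$, where $O_jO_j'=I_U$. Every subsequence of $(O_j)$ has a convergent subsequence, and along it the limit law is $N(0,I_U)$. This proves (b). The last assertion follows from (b) and from (a) with $q=2$.
\end{proof}

For the ordinary Mexican needlets, $p=1$, the admissible range of spectral indices thus grows from $\alpha<4$ in \cite{lm} to $\alpha\leq5$, and it cannot grow further.

Finally, consider the integrated statistics
\[
J_{j,q}=\int_{S^2}H_q(X_j)\,d\sigma ,
\]
which were studied for standard needlets in \cite{cm}. For even $q$, which includes the power spectrum and trispectrum statistics, all assumptions on the spectrum can be dropped. Spectral conditions for central limit theorems in Euclidean space, of a different form, are given in \cite{mn}.

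\begin{theorem}
\label{even} Let the spectrum be arbitrary and let $q\geq2$ be even. Then $J_{j,q}$ is asymptotically normal if and only if $K\notin L^q(S^2)$. For $q=2$ this condition reads $\sum_ll^{8p+1}C_l^2=\infty$.
\end{theorem}

\begin{proof}
Let $F=K_{2s_j}$, regarded as a zonal function, and take norms with respect to $\sigma$. The heat semigroup is a contraction on $L^q$, and $F\to K$ in the sense of distributions. Hence $\|F\|_q$ is nondecreasing in $j$, and it is bounded exactly when $K\in L^q$.

For $1\leq r<q$ put $\mu_l=\widehat{F^r}(l)\widehat{F^{q-r}}(l)\geq0$, so that $\sum_l(2l+1)\mu_l=\|F\|_q^q$. The integral operator with kernel $F(d(x,y))^r$ has eigenvalues $\widehat{F^r}(l)$, with multiplicities $2l+1$. The analogue of (\ref{crit}) is therefore
\begin{equation}
\sum_l(2l+1)\mu_l^2=o(\|F\|_q^{2q}),\qquad1\leq r<q.\label{crit2}
\end{equation}

Suppose that $\|F\|_q$ is bounded. Take $r=1$ and $l$ with $D_l>0$. By nonnegativity of all coefficients, $\mu_l\geq\widehat F(l)^q\int P_l^q\,d\sigma$. This has a positive limit, so (\ref{crit2}) fails.

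Suppose now that $\|F\|_q\to\infty$. To obtain (\ref{crit2}) it suffices to prove that $\sup_l\mu_l=o(\|F\|_q^q)$. For $q=2$ this follows from $\mu_l\leq\min\{D_l^2,\|F\|_2^2/(2l+1)\}$.

Let $q\geq4$. With $\omega_n=4^{-n}\binom{2n}n$, Adams' formula gives, for even $l\leq2m$,
\[
\int P_m^2P_l\,d\sigma=\frac{\omega_{l/2}^2\,\omega_{m-l/2}}{(2m+l+1)\,\omega_{m+l/2}}\gtrsim\frac1{(2m+1)(l+1)},
\]
because $\omega_n$ is decreasing and $\omega_n\approx(n+1)^{-1/2}$. Fix $L\geq2$ and put $E_L=\sum_{m>L}(2m+1)\widehat F(m)^2$. Keeping only the diagonal terms in $F^2$, we get $\widehat{F^2}(l)\gtrsim E_L/(l+1)$ for even $l\leq L$. Hence
\[
\|F\|_q^4\geq\|F\|_4^4=\sum_l(2l+1)\widehat{F^2}(l)^2\gtrsim E_L^2\log L,
\]
with an absolute constant. It follows that
\[
\|F\|_2^2\leq\sum_{m\leq L}(2m+1)D_m^2+O\big((\log L)^{-1/2}\big)\|F\|_q^2 .
\]
Letting $j\to\infty$ and then $L\to\infty$ gives $\|F\|_2=o(\|F\|_q)$. By H\"older's inequality, $\|F\|_r=o(\|F\|_q)$ for every $1\leq r<q$. Therefore
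\[
\sup_l\mu_l\leq\|F\|_r^r\,\|F\|_{q-r}^{q-r}=o(\|F\|_q^q),
\]
which completes the proof.
\end{proof}

We do not identify the non-Gaussian limits below the threshold. For odd $q$, our criterion is limited to spectra of order $l^{-\alpha}$, as in Theorem \ref{clt}.

\end{document}
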